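\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27truemm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}} \nc{\Z}{\mathbb{Z}} \nc{\K}{\mathbb{K}}
\nc{\A}{\mathbf{A}} \nc{\U}{\mathbf{U}} \nc{\one}{\mathbf{1}}
\nc{\Ui}{\U^\imath} \nc{\Uidot}{\dot{\U}^\imath}
\nc{\clB}{\mathcal{B}} \nc{\clC}{\mathcal{C}}
\nc{\clL}{\mathcal{L}} \nc{\clT}{\mathcal{T}}
\nc{\Btil}{\widetilde{B}} \nc{\Etil}{\widetilde{E}} \nc{\Ftil}{\widetilde{F}}
\nc{\wt}{\operatorname{wt}} \nc{\wti}{\wt^\imath}
\nc{\Ker}{\operatorname{Ker}} \nc{\id}{\operatorname{id}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ol}{\overline} \nc{\inv}{^{-1}}
\nc{\lm}{\lambda} \nc{\vep}{\varepsilon} \nc{\vphi}{\varphi} \nc{\bfi}{\mathbf{i}}

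\title[Stability of $\imath$canonical bases]{A short proof of the stability of $\imath$canonical bases of quasi-split types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~17B37; Secondary~17B10}

\begin{document}

\begin{abstract}
For certain quasi-split types, Watanabe realized the modified $\imath$quantum group, with its $\imath$canonical basis, as a projective limit of based modules, and determined the corresponding limit of $\imath$crystals. We prove both theorems directly. The first rests on a short induction which involves only $\mathfrak{sl}_2$-strings in an ordinary crystal lattice, and which works for every quasi-split Kac--Moody type.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives short proofs of the two main theorems of Watanabe \cite[Theorems 6.1.8 and 6.2.8]{W21} on the $\imath$canonical basis of a quasi-split quantum symmetric pair $(\U,\Ui)$.

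Lusztig \cite[Chapter 25]{L93} obtained the canonical basis of the modified quantum group from a projective system of modules whose morphisms are based: they send each canonical basis element to another one or to zero. Bao and Wang \cite{BW18,BW21} carried the construction over to the modified $\imath$quantum group $\Uidot$. For a quasi-split pair with diagram involution $\tau$, their system consists of $\Ui$-module homomorphisms $V(\lm+\nu+\tau(\nu)) \to V(\lm)$ between integrable highest weight modules. These are based only asymptotically in general. Bao and Wang conjectured that they are based for suitable parameters \cite[Remark 6.18]{BW18}.

Assuming that $a_{i,\tau(i)} \in \{2,0,-1\}$ for all $i$, Watanabe replaced $V(\lm)$ by its twist $V(\lm)^\sigma$ by a one-dimensional $\Ui$-module. He proved that the $\imath$canonical basis elements $G^\imath_\zeta(b)$ of $\Uidot$ satisfy
\begin{equation}\label{eq:main}
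G^\imath_\zeta(b)\, v_\lm^\sigma = G^\imath(\pi_\lm(b)^\sigma), \qquad b \in \clB(\infty),
\end{equation}
for \emph{every} dominant $\lm$ with $\ol{\sigma+\lm} = \zeta$. Consequently, $\Uidot\one_\zeta$ is the projective limit of the based modules $V(\lm)^\sigma$. He also proved the counterpart at $q=\infty$, that the $\imath$crystals $\clB(\lm)^\sigma$ have the projective limit $\clT_\zeta \otimes \clB(\infty)$. Both proofs depend on his tensor product rule for $\imath$crystals, which requires a long case analysis.

The closest later works are \cite{W23,W24}, where the conjecture is proved without $\imath$crystals, in the end for all locally finite types, quasi-split or not. The proof in \cite{W24} presents $V(\mu)$ as a $\Ui$-module by generators and relations, produces an invariant vector by means of the contragredient form, and determines that vector at $q=\infty$ by reduction to the finite types of real rank one. Meereboer \cite{M25} adapted this strategy to nontrivial one-dimensional modules in finite type.

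We keep one idea from these works, which goes back to Lusztig: embed $V(\mu+\lm)$ in $V(\mu) \otimes V(\lm)$, and apply to the first factor a linear form $\gamma$ which is a homomorphism to a one-dimensional module. Our contribution is a direct estimate of $\gamma$ (Lemma \ref{lem:key}). To prove \eqref{eq:main} for a given $b$, one may take $\mu$ as dominant as one likes, and one needs $\gamma$ only within a bounded distance of the highest weight. There $V(\mu)$ agrees with the Verma module, on which $\gamma$ is easy to define. The generators $B_i$ of $\Ui$ satisfy $\gamma \circ B_i = 0$. Read along $\mathfrak{sl}_2$-strings, this equation is a recursion which shows that, at $q=\infty$, the form $\gamma$ vanishes below the highest weight. Identity \eqref{eq:main} follows at once.

Thus we need no presentation of $V(\mu)$ over $\Ui$, no invariant vector, and no representation theory of rank one $\imath$quantum groups. The argument distinguishes only between $\tau(i)=i$ and $\tau(i) \neq i$, so the restriction on $a_{i,\tau(i)}$ disappears. In particular, it proves the conjecture of Bao and Wang for all quasi-split Kac--Moody types.

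The theorem at $q=\infty$ is proved independently, by observing that the operators of $\clT_\zeta \otimes \clB(\infty)$ cannot lead out of the copy of $\clB(\lm)$. The formulas defining the two $\imath$crystals are Watanabe's, and we verify the axioms for them directly. The general tensor product rule of \cite{W21} and its representation theoretic interpretation are neither used nor reproved.

Section \ref{sec:qg} collects facts on ordinary crystal bases. Section \ref{sec:iqg} states the results that we quote from \cite{Ko14,CLW21,BW21}, and sets up the modules and the $\imath$crystals. The two theorems are proved in Section \ref{sec:limit}. The verification of the $\imath$crystal axioms is deferred to Section \ref{sec:proof}. A reader interested only in \eqref{eq:main} may skip Lemma \ref{lem:A2}, Subsections \ref{sub:icrystal} and \ref{sub:crystallimit}, and Section \ref{sec:proof}.

\subsection*{Notation}
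\begin{itemize}
\item $\K := \C(q)$ and $\A := \C[q,q\inv]$.
\item $\K_\infty \subset \K$ is the local ring at $q=\infty$.
\item $\lm \gg 0$ means that $\la h_i,\lm \ra$ is large enough for every simple coroot $h_i$.
\end{itemize}

\section{Quantum groups and crystals}\label{sec:qg}
In this section, we fix conventions, which agree with those of \cite{L93,W21}, and record two elementary lemmas. The facts (K1)--(K3) below are standard; see \cite{Ka91} and \cite[Chapters 18--20 and 25]{L93}.

\subsection{Quantum groups}
Let $(a_{i,j})_{i,j \in I}$ be a generalized Cartan matrix with symmetrizer $(d_i)_{i \in I}$. Fix a root datum $(Y,X)$ with linearly independent simple coroots $h_i \in Y$ and linearly independent simple roots $\alpha_i \in X$. Let $X^+$ be the set of dominant weights. The quantum group $\U$ over $\K$ has generators $E_i,F_i,K_h$. Put $q_i := q^{d_i}$, $K_i := K_{d_ih_i}$, $[n]_i := (q_i^n-q_i^{-n})/(q_i-q_i\inv)$, and $F_i^{(n)} := F_i^n/[n]_i!$. The comultiplication is
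$$
\Delta(E_i) = E_i \otimes 1 + K_i \otimes E_i, \quad \Delta(F_i) = 1 \otimes F_i + F_i \otimes K_i\inv, \quad \Delta(K_h) = K_h \otimes K_h.
$$
We abbreviate
$$
e_i := q_i\inv E_iK_i\inv.
$$

For $\lm \in X^+$, let $M(\lm)$ be the Verma module and $V(\lm)$ its simple quotient, both with highest weight vector $v_\lm$. A vector of weight $\lm-\alpha_{i_1}-\dots-\alpha_{i_r}$ is said to have \emph{depth} $r$. Let $(\clL(\lm),\clB(\lm))$ be the crystal base of $V(\lm)$ at $q=\infty$, and $V(\lm)_\A$ the $\A$-span of the canonical basis. We write $\clL(\lm) = \bigoplus_r \clL(\lm)_r$ for the decomposition by depth, with $\clL(\lm)_r = 0$ for $r<0$.

An \emph{$i$-string} is a sequence $u_k = F_i^{(k)}u$, $0 \leq k \leq n$, where $u \in \clL(\lm)$ is a weight vector with $E_iu=0$ and $K_iu = q_i^nu$. We put $u_{-1}=u_{n+1}=0$. The Kashiwara operator $\Ftil_i$ sends $u_k$ to $u_{k+1}$.
\begin{enumerate}
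\item[(K1)] For each $i$, the lattice $\clL(\lm)$ is the $\K_\infty$-span of the members of $i$-strings. For $r>0$ we have $\clL(\lm)_r = \sum_i \Ftil_i\clL(\lm)_{r-1}$. Hence $\clL(\lm)_r$ is spanned by members $u_k$, with $k \geq 1$, of $i$-strings for various $i$.
\item[(K2)] The homomorphism $V(\mu+\lm) \to V(\mu) \otimes V(\lm)$ with $v_{\mu+\lm} \mapsto v_\mu \otimes v_\lm$ maps $\clL(\mu+\lm)$ into $\clL(\mu) \otimes \clL(\lm)$.
\end{enumerate}

Along an $i$-string we have, for $1 \leq k \leq n$,
\begin{equation}\label{eq:string}
F_iu_{k-1} = [k]_i\,u_k, \qquad e_iu_k = q_i^{2k-n-1}[n-k+1]_i\,u_{k-1}.
\end{equation}
Both coefficients are $q_i^{k-1}$ times a unit of $\K_\infty$.

\begin{lem}\label{lem:string}
For all $i$ and $r$, we have $e_i\clL(\lm)_r \subset \clL(\lm)_{r-1} + q_iF_i\clL(\lm)_{r-2}$.
\end{lem}

\begin{proof}
We have $e_iu_0 = 0$. By \eqref{eq:string}, $e_iu_1 \in \K_\infty u_0$, and $e_iu_k \in q_i^{k-1}\K_\infty u_{k-1} = q_i\K_\infty F_iu_{k-2}$ for $k \geq 2$. Now apply (K1).
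\end{proof}

\subsection{Crystals}
Let $\clB(\infty)$ be the crystal of $\U^-$, and $\{G(b) \mid b \in \clB(\infty)\}$ the canonical basis. Crystals carry the usual maps $\Etil_i,\Ftil_i,\wt,\vep_i$, and $\vphi_i = \vep_i + \la h_i,\wt \ra$. In $\clB(\infty)$ and $\clB(\lm)$, we have $\Etil_ib \neq 0$ if and only if $\vep_i(b)>0$. In $\clB(\lm)$, we have $\vphi_i(b) \geq 0$, and $\Ftil_ib \neq 0$ if and only if $\vphi_i(b)>0$.
\begin{enumerate}
\item[(K3)] The vector $G(b)v_\lm$ lies in $\clL(\lm)$, and its class $\pi_\lm(b)$ modulo $q\inv\clL(\lm)$ lies in $\clB(\lm) \sqcup \{0\}$. The map $\pi_\lm$ restricts to a bijection from $\clB(\infty;\lm) := \{b \mid \pi_\lm(b) \neq 0\}$ onto $\clB(\lm)$. On $\clB(\infty;\lm)$, it commutes with $\Etil_i$ and $\Ftil_i$, preserves $\vep_i$, and adds $\lm$ to the weight. We have $\clB(\infty;\lm) \subset \clB(\infty;\lm+\nu)$ for $\nu \in X^+$, and each $b$ lies in $\clB(\infty;\lm)$ for $\lm \gg 0$.
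\end{enumerate}

The next lemma is a variant of \cite[Lemma 2.2.9]{W21}, with a different proof.

\begin{lem}\label{lem:A2}
Suppose that $a_{i,j}=a_{j,i}=-1$. Let $b$ be an element of $\clB(\infty)$ or $\clB(\lm)$ with $\Ftil_ib \neq 0$. Then $\vphi_j(\Ftil_ib)-\vphi_j(b)$ is $0$ or $1$. It is $0$ if and only if $\Etil_jb \neq 0$ and $\vphi_i(\Etil_jb) = \vphi_i(b)-1$.
\end{lem}

\begin{proof}
The assertion says that $\vep_j(b)-\vep_j(\Ftil_ib)$ is $1$ if $\Etil_jb \neq 0$ and $\vep_i(\Etil_jb) = \vep_i(b)$, and is $0$ otherwise. By (K3), we may pass from $\clB(\infty)$ to some $\clB(\lm)$, then to an $\{i,j\}$-component, which is a highest weight crystal of type $A_2$, and finally to $\clB(\infty)$ of type $A_2$. In Lusztig's parametrization \cite[\S42.1]{L93}, the latter is $\Z_{\geq 0}^3$ with
\begin{gather*}
\vep_i(x,y,z) = x, \qquad \vep_j(x,y,z) = y+\max(z-x,0), \\
\Ftil_i(x,y,z) = (x+1,y,z), \qquad
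\Etil_j(x,y,z) = \begin{cases} (x,y,z-1) & \text{if } z>x, \\ (x+1,y-1,z) & \text{if } z \leq x, \end{cases}
\end{gather*}
where a triple with a negative entry stands for $0$. The difference is $1$ for $z>x$ and $0$ for $z \leq x$, and the condition on $\Etil_jb$ holds exactly for $z>x$.
\end{proof}

\section{$\imath$Quantum groups and $\imath$crystals}\label{sec:iqg}
In this section, we introduce the objects which appear in the two theorems.

\subsection{$\imath$Quantum groups}
Let $\tau$ be an involution of the Cartan datum, so that $a_{\tau(i),\tau(j)} = a_{i,j}$ and $d_{\tau(i)} = d_i$, extended to an involution of the root datum. Set
$$
Y^\imath := \{h \in Y \mid \tau(h)=-h\}, \qquad X^\imath := X/\{\nu+\tau(\nu) \mid \nu \in X\},
$$
and write $\ol{\lm} \in X^\imath$ for the class of $\lm \in X$. Fix integers $s_i$, $i \in I$, as follows.
\begin{itemize}
\item If $\tau(i) \neq i$, then $s_i+s_{\tau(i)} = -a_{i,\tau(i)}$. If $a_{i,\tau(i)}=0$, then $s_i=0$.
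\item If $\tau(i)=i$, then $s_i=0$ unless $a_{j,i}$ is even for all $j$ with $\tau(j)=j$.
\end{itemize}
The $\imath$quantum group $\Ui \subset \U$ is generated by $K_h$, $h \in Y^\imath$, and
$$
B_i := F_i + \varsigma_iE_{\tau(i)}K_i\inv + \kappa_iK_i\inv, \qquad
(\varsigma_i,\kappa_i) := \begin{cases} (q_i\inv,[s_i]_i) & \text{if } \tau(i)=i, \\ (q_i^{s_i},0) & \text{if } \tau(i) \neq i. \end{cases}
$$
When all $a_{i,\tau(i)}$ lie in $\{2,0,-1\}$, these are the parameters of \cite[\S3.3]{W21}. With $k_i := K_iK_{\tau(i)}\inv$, we have
\begin{equation}\label{eq:coproduct}
\Delta(B_i) = B_i \otimes K_i\inv + 1 \otimes F_i + k_i\inv \otimes \varsigma_iE_{\tau(i)}K_i\inv,
\end{equation}
so that $\Delta(\Ui) \subset \Ui \otimes \U$. We quote two facts on the algebra $\Ui$. For a word $\bfi = (i_1,\dots,i_r)$, put $F_\bfi := F_{i_1} \cdots F_{i_r}$ and $B_\bfi := B_{i_1} \cdots B_{i_r}$.
\begin{enumerate}
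\item[(U1)] \cite[Proposition 6.2]{Ko14} If $\mathcal{I}$ is a set of words such that $\{F_\bfi \mid \bfi \in \mathcal{I}\}$ is a basis of $\U^-$, then $\{B_\bfi K_h \mid \bfi \in \mathcal{I},\ h \in Y^\imath\}$ is a basis of $\Ui$.
\item[(U2)] \cite[Theorem 3.1]{CLW21} The algebra $\Ui$ is presented on the generators $B_i,K_h$ by $K_0=1$, $K_hK_{h'}=K_{h+h'}$, the relations $B_{\tau(i)}B_i-B_iB_{\tau(i)} = (k_i-k_i\inv)/(q_i-q_i\inv)$ for $a_{i,\tau(i)}=0$, and further relations in which every monomial contains some $B_j$.
\end{enumerate}

Let $\Uidot = \bigoplus_{\zeta \in X^\imath}\Ui\one_\zeta$ be the modified $\imath$quantum group. It acts on each \emph{$X^\imath$-weight module}, that is, on each $X^\imath$-graded $\Ui$-module on which $B_i$ has degree $-\ol{\alpha_i}$ and $K_h$ acts in degree $\zeta$ by $q^{\la h,\zeta \ra}$. As in \cite{BW21,W21}, weight $\U$-modules are regarded as $X^\imath$-weight modules through $X \to X^\imath$. Note that this convention presupposes $\ol{\alpha_i}=0$ whenever $\kappa_i \neq 0$.

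The $\A$-form $\Uidot_\A$ consists of the elements which preserve Lusztig's form $\dot{\U}_\A$ under left multiplication. It therefore preserves $V(\lm)_\A$ and $V(\mu)_\A \otimes V(\lm)_\A$. The bar-involution $\psi^\imath$ of $\Ui$ and $\Uidot$ fixes $B_i$ and $\one_\zeta$, and inverts $q$ and $K_h$. A \emph{bar-involution} on a module is a $\C$-linear involution $\psi^\imath$ with $\psi^\imath(xv) = \psi^\imath(x)\psi^\imath(v)$.

\begin{theo}[{\cite[Section 5, Theorems 6.12 and 7.2, Corollary 7.5]{BW21}}]\label{thm:BW}
\ \begin{enumerate}
\item The module $V(\lm)$ has a bar-involution fixing $v_\lm$. There are bar-invariant lifts $G^\imath(b) \in \clL(\lm)$ of the elements $b \in \clB(\lm)$ which form an $\A$-basis of $V(\lm)_\A$ and a $\K_\infty$-basis of $\clL(\lm)$. We put $G^\imath(0):=0$.
\item For $\zeta \in X^\imath$ and $b \in \clB(\infty)$, there is a unique $G^\imath_\zeta(b) \in \Uidot\one_\zeta$ such that $G^\imath_\zeta(b)v_\lm = G^\imath(\pi_\lm(b))$ whenever $\ol{\lm}=\zeta$ and $\lm \gg 0$. These elements are bar-invariant, and form a basis of $\Uidot$ and an $\A$-basis of $\Uidot_\A$.
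\item The $\A$-algebra $\Uidot_\A$ is generated by the $\imath$divided powers. For $\tau(i) \neq i$ these are the elements $B_i^n\one_\zeta/[n]_i!$. For $\tau(i)=i$ they have the form $p(B_i)\one_\zeta$, where $p$ is a polynomial over $\K$.
\end{enumerate}
\end{theo}

\subsection{Based modules}
A \emph{based $\Ui$-module} is an $X^\imath$-weight module with a bar-involution and a bar-invariant basis whose $\A$-span is stable under $\Uidot_\A$. A homomorphism is \emph{based} if it sends basis elements to basis elements or zero, and no two of them to the same nonzero element. The last condition says that the kernel is spanned by basis elements.

From now on, we fix $\sigma \in X^+$ such that
\begin{equation}\label{eq:sigma}
\begin{aligned}
&\la h_i,\sigma \ra = |s_i| && \text{if } \tau(i)=i, \\
&s'_i := s_i - \la h_i-h_{\tau(i)},\sigma \ra \geq 0 && \text{if } \tau(i) \neq i.
\end{aligned}
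\end{equation}
The weight $\sigma$ of \cite[\S6.1]{W21} satisfies \eqref{eq:sigma}: for it, $s'_i=0$ if $a_{i,\tau(i)}=0$, and $\{s'_i,s'_{\tau(i)}\} = \{0,1\}$ if $a_{i,\tau(i)}=-1$.

Put $s'_i:=0$ if $\tau(i)=i$. For $\tau(i) \neq i$ we have $s'_i+s'_{\tau(i)} = -a_{i,\tau(i)}$. In particular, $a_{i,\tau(i)}=0$ forces $s'_i=0$ and $\la h_i-h_{\tau(i)},\sigma \ra = 0$. This has two consequences. First, $(s'_i)$ is again an admissible family of parameters; we denote the corresponding generators by $B'_i$. Second, by (U2), there is a one-dimensional module $V(0)^\sigma = \K$ of weight $\ol{\sigma}$ on which every $B_i$ acts by zero.

Following \cite{W21}, set $V(\lm)^\sigma := V(0)^\sigma \otimes V(\lm)$ and $v^\sigma := 1 \otimes v$. The same superscript is used for lattices, $\A$-forms, and crystal basis elements. By \eqref{eq:coproduct},
\begin{equation}\label{eq:twist}
B_iv^\sigma = (B'_iv)^\sigma, \qquad K_hv^\sigma = q^{\la h,\sigma \ra}(K_hv)^\sigma.
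\end{equation}
Apply Theorem \ref{thm:BW} (1) with the parameters $(s'_i)$, and transport the result along $v \mapsto v^\sigma$. By \eqref{eq:twist}, we obtain a bar-involution on the $\Ui$-module $V(\lm)^\sigma$ fixing $v_\lm^\sigma$, and a bar-invariant basis $\{G^\imath(b^\sigma) \mid b \in \clB(\lm)\}$ of both $V(\lm)^\sigma_\A$ and $\clL(\lm)^\sigma$ which lifts $\clB(\lm)^\sigma$. These properties characterize the $\imath$canonical basis of $V(\lm)^\sigma$ used in \cite{W21}.

\begin{prop}\label{prop:based}
The $\A$-form $V(\lm)^\sigma_\A$ is stable under $\Uidot_\A$. Hence $V(\lm)^\sigma$ is a based module.
\end{prop}

\begin{proof}
We check the generators in Theorem \ref{thm:BW} (3). If $\tau(i) \neq i$, then $(B'_i)^n/[n]_i!$ preserves $V(\lm)_\A$, by the same theorem for the parameters $(s'_i)$.

Let $\tau(i)=i$, and write $s_i = \epsilon n$ with $\epsilon = \pm 1$ and $n = \la h_i,\sigma \ra$. Consider (cf.\ \cite{Koo93})
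$$
w := \sum_{k=0}^n c_kF_i^{(k)}v_\sigma \in V(\sigma)_\A, \qquad c_k := (-\epsilon)^kq_i^{-k(k+1)/2}.
$$
It has weight $\ol{\sigma}$, since $n=0$ or $\ol{\alpha_i}=0$. By \eqref{eq:string}, the coefficient of $F_i^{(k)}v_\sigma$ in $B_iw$ is
$$
\epsilon q_i^{2k-n}c_k\bigl([n]_i - q_i^{n-k}[k]_i - q_i^{-k}[n-k]_i\bigr) = 0.
$$
Hence $B_i(w \otimes v) = w \otimes B'_iv$ by \eqref{eq:coproduct}. Let $p(B_i)\one_\zeta \in \Uidot_\A$, and let $v \in V(\lm)_\A$ be such that $v^\sigma$ has weight $\zeta$. Then
$$
w \otimes p(B'_i)v = p(B_i)\one_\zeta(w \otimes v) \in V(\sigma)_\A \otimes V(\lm)_\A.
$$
Taking the coefficient of $v_\sigma$, we obtain $p(B'_i)v \in V(\lm)_\A$.
\end{proof}

\subsection{$\imath$Crystals}\label{sub:icrystal}
Whenever we speak of $\imath$crystals, we assume that $a_{i,\tau(i)} \in \{2,0,-1\}$ for all $i$.

\begin{defi}[{\cite[Definitions 3.3.2 and 3.3.8]{W21}}]\label{def:icrystal}
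Consider a set $\clB$ with maps $\wti : \clB \to X^\imath$ and $\beta_i : \clB \to \Z$, and linear operators $\Btil_i$ on $\C\clB$, for $i \in I$. Give $\C\clB$ the Hermitian form for which $\clB$ is orthonormal, and write $b \xrightarrow{i} b'$ if $(\Btil_ib,b') \neq 0$. For $\tau(i) \neq i$, put
$$
D_i(b) := \beta_i(b)-\beta_{\tau(i)}(b)-\la h_i-h_{\tau(i)},\wti(b) \ra + s_i.
$$
We call $\clB$ an \emph{$\imath$crystal} if the following hold for all $b,b' \in \clB$ and $i \in I$, where $j=\tau(i)$.
\begin{enumerate}
\item[(I1)] If $b \xrightarrow{i} b'$, then $\wti(b') = \wti(b)-\ol{\alpha_i}$.
\item[(I2)] $(\Btil_ib,b') = (b,\Btil_jb')$.
\item[(I3)] If $\Btil_ib=b'$, then $\Btil_jb'=b$.
\item[(I4)] Let $a_{i,j}=2$. Then $\beta_i(b)+s_i \equiv \la h_i,\wti(b) \ra \pmod 2$. If $b \xrightarrow{i} b'$, then $\beta_i(b')=\beta_i(b)$.
\item[(I5)] Let $a_{i,j}=0$. Then $D_i(b)=0$. If $b \xrightarrow{i} b'$, then $\Btil_ib=b'$ and $\beta_i(b')=\beta_i(b)-1$.
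\item[(I6)] Let $a_{i,j}=-1$. Then $D_i(b) \in \{0,1\}$. If $b \xrightarrow{i} b'$ and $D_i(b)=1$, then $\Btil_ib=b'$ and $D_i(b')=1$. If $b \xrightarrow{i} b'$ and $D_i(b')=1$, then $\beta_i(b')=\beta_i(b)-1$.
\end{enumerate}
A \emph{very strict morphism} $\clB_1 \to \clB_2$ is a map $\clB_1 \to \clB_2 \sqcup \{0\}$ whose linear extension commutes with all $\Btil_i$, and which preserves $\wti$ and all $\beta_i$ on the elements with nonzero image.
\end{defi}

In \cite{W21}, $\beta_i$ may also take formal infinite values. These do not occur in the $\imath$crystals below, and our proof of the universal property applies unchanged to test objects which have them.

Let $\clB$ be $\clB(\infty)$ or $\clB(\lm)$, and let $\xi \in X$. For $b \in \clB$, $i \in I$, and $j=\tau(i)$, set
$$
\delta_i(b) := \begin{cases}
(\vphi_i(b)+\la h_i,\xi \ra - s_i) \bmod 2 \ \in \{0,1\} & \text{if } j=i, \\
\vphi_i(b)-\vphi_j(b)+\la h_i-h_j,\xi \ra - s_i & \text{if } j \neq i.
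\end{cases}
$$
Let $\clB^\xi$ denote the set $\clB$ equipped with $\wti(b) := \ol{\xi+\wt(b)}$,
$$
\beta_i(b) := \vep_j(b)+\max(\delta_i(b),0), \qquad
\Btil_ib := \begin{cases} \Ftil_ib & \text{if } \delta_i(b)>0, \\ \Etil_jb & \text{if } \delta_i(b) \leq 0, \end{cases}
$$
subject to three exceptions when $a_{i,j}=-1$:
\begin{equation}\label{eq:exceptions}
\Btil_ib := \begin{cases}
\frac{1}{\sqrt2}\Ftil_ib & \text{if } \delta_i(b)=1,\ \Ftil_ib \neq 0,\ \vphi_j(\Ftil_ib)=\vphi_j(b)+1, \\
\frac{1}{\sqrt2}\Etil_jb & \text{if } \delta_i(b)=0,\ \Etil_jb \neq 0,\ \vphi_i(\Etil_jb)=\vphi_i(b), \\
\frac{1}{\sqrt2}(\Etil_jb+\Ftil_ib) & \text{if } \delta_i(b)=0,\ \Etil_jb \neq 0,\ \vphi_i(\Etil_jb)=\vphi_i(b)-1.
\end{cases}
\end{equation}
This structure depends only on $\ol{\xi}$. It is what the defining formulas of \cite[\S5.1]{W21} become in the two cases of interest, our $\delta_i(b)$ being the number $F_i(b)-E_i(b)$ there. Namely, $\clB(\lm)^\sigma$ is the object with the same name in \cite{W21}, and
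$$
\clT_\zeta \otimes \clB(\infty) = \clB(\infty)^\xi \quad \text{for } \ol{\xi}=\zeta.
$$

\begin{prop}\label{prop:icrystal}
The set $\clB^\xi$ is an $\imath$crystal.
\end{prop}

This is a special case of \cite[Proposition 5.1.1]{W21}. We prove it directly in Section \ref{sec:proof}.

\section{Projective limits}\label{sec:limit}
In this section, we prove the two theorems. Fix $\zeta \in X^\imath$, and set
$$
\Lambda := \{\lm \in X^+ \mid \ol{\sigma+\lm}=\zeta\}.
$$
We preorder $\Lambda$ by $\lm \preceq \lm+\nu+\tau(\nu)$ for $\nu \in X^+$. Since every weight is a difference of dominant weights, $\Lambda$ is nonempty and directed. By (K3), $\clB(\infty)$ is the directed union of the sets $\clB(\infty;\lm)$, $\lm \in \Lambda$.

\subsection{A formal lemma}
The following lemma reduces each theorem to a statement about a single $\lm$.

\begin{lem}\label{lem:formal}
Let $P$ and $P_\lm$, $\lm \in \Lambda$, be modules over an algebra, with linear bases identified with $\clB(\infty)$ and $\clB(\lm)$. Suppose that the linear extensions $\pi_\lm : P \to P_\lm$ are homomorphisms.
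\begin{enumerate}
\item For $\lm \preceq \lm'$, the rule $\pi_{\lm'}(b) \mapsto \pi_\lm(b)$ defines a homomorphism $P_{\lm'} \to P_\lm$. These maps form a projective system.
\item Let $Q$ be a module with a linear basis $\clC$, and $f_\lm : Q \to P_\lm$ a compatible family of homomorphisms with $f_\lm(\clC) \subset \clB(\lm) \sqcup \{0\}$. Then there is a unique homomorphism $f : Q \to P$ with $\pi_\lm f = f_\lm$ for all $\lm$. It satisfies $f(\clC) \subset \clB(\infty) \sqcup \{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) holds because $\pi_{\lm'}$ is surjective and $\Ker\pi_{\lm'} \subset \Ker\pi_\lm$. For (2), let $c \in \clC$. If all $f_\lm(c)$ vanish, put $f(c):=0$. Otherwise $f_{\lm_0}(c) = \pi_{\lm_0}(b) \neq 0$ for some $\lm_0$ and a unique $b \in \clB(\infty)$, and we put $f(c):=b$. Compatibility gives $f_\lm(c)=\pi_\lm(b)$ for $\lm \succeq \lm_0$, and then for all $\lm$, as $\Lambda$ is directed. Since $\bigcap_\lm\Ker\pi_\lm=0$, the linear map $f$ is unique and is a homomorphism.
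\end{proof}

\subsection{The limit of the $\imath$crystals}\label{sub:crystallimit}

\begin{theo}[{\cite[Theorem 6.1.8]{W21}}]\label{thm:crystal}
Assume that $a_{i,\tau(i)} \in \{2,0,-1\}$ for all $i$. For each $\lm \in \Lambda$, the map $\pi_\lm$ is a very strict morphism $\clT_\zeta \otimes \clB(\infty) \to \clB(\lm)^\sigma$. The maps $\pi_{\lm'}(b) \mapsto \pi_\lm(b)$, $\lm \preceq \lm'$, make $\{\clB(\lm)^\sigma\}_{\lm \in \Lambda}$ a projective system in the category of $\imath$crystals and very strict morphisms. Its limit is $\clT_\zeta \otimes \clB(\infty)$, with the projections $\pi_\lm$.
\end{theo}

\begin{proof}
Write $\clT_\zeta \otimes \clB(\infty) = \clB(\infty)^{\sigma+\lm}$. Let $b \in \clB(\infty;\lm)$, $c := \pi_\lm(b)$, $i \in I$, and $j:=\tau(i)$. By (K3), $b$ and $c$ have the same $\wti$, $\delta_i$, and $\beta_i$, and $\Etil_jb \in \clB(\infty;\lm) \sqcup \{0\}$. By \eqref{eq:sigma},
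$$
\delta_i(c) = \begin{cases} \vphi_i(c) \bmod 2 & \text{if } j=i, \\ \vphi_i(c)-\vphi_j(c)-s'_i & \text{if } j \neq i, \end{cases}
$$
so that $\delta_i(c) \leq \vphi_i(c)$. The definition of $\Btil_ib$ involves $\Ftil_ib$ only if $\delta_i(b)>0$, or in the last line of \eqref{eq:exceptions}, where $\vphi_i(c) = \vphi_i(\Etil_jc)+1$. In either case $\vphi_i(c)>0$, and hence $\Ftil_ib \in \clB(\infty;\lm)$. Therefore, by (K3), the same clause of the definition applies to $b$ and to $c$, and
$$
\Btil_ib \in \C\clB(\infty;\lm), \qquad \pi_\lm(\Btil_ib) = \Btil_ic.
$$
By (I2), the orthogonal complement of $\C\clB(\infty;\lm)$, which is $\Ker\pi_\lm$, is stable under all $\Btil_i$ as well. Thus $\pi_\lm$ is very strict.

Now apply Lemma \ref{lem:formal} to the free algebra on the symbols $\Btil_i$. The transition maps and the map $f$ obtained there preserve $\wti$ and $\beta_i$ on the elements with nonzero image, because the $\pi_\lm$ and the $f_\lm$ do.
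\end{proof}

\subsection{Stability of the $\imath$canonical bases}
In this subsection, the integers $a_{i,\tau(i)}$ are arbitrary. The first lemma is implicit in \cite[Lemma 6.2.2]{W21}.

\begin{lem}\label{lem:gamma}
Let $\mu \in X^+$ satisfy $\ol{\mu}=\ol{\sigma}$. Then there is a $\Ui$-module homomorphism $\gamma : M(\mu) \to V(0)^\sigma = \K$ with $\gamma(v_\mu)=1$.
\end{lem}

\begin{proof}
The vector $B_\bfi v_\mu$ equals $F_\bfi v_\mu$ plus terms of smaller depth. Hence the $B_\bfi v_\mu$, $\bfi \in \mathcal{I}$, form a basis of $M(\mu)$. Let $\gamma$ be $1$ on $v_\mu$ and $0$ on the rest of this basis. The identity $\gamma(xv_\mu) = x \cdot 1$ holds for $x=B_\bfi K_h$, and so for all $x \in \Ui$ by (U1).
\end{proof}

Fix $N \geq 0$. For $\mu \gg 0$, the projection $M(\mu) \to V(\mu)$ is bijective in depths at most $N$, and we regard $\gamma$ as defined on that part of $V(\mu)$. The next lemma is the heart of the proof.

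\begin{lem}\label{lem:key}
If $\ol{\mu}=\ol{\sigma}$ and $\mu \gg 0$, then $\gamma(\clL(\mu)_r) \subset q\inv\K_\infty$ for $1 \leq r \leq N$.
\end{lem}

\begin{proof}
Write $\clL_r := \clL(\mu)_r$. As $\mu \gg 0$, we have
\begin{equation}\label{eq:kappa}
\kappa_iK_i\inv\clL_r \subset q\inv\clL_r \quad \text{for all } i \in I \text{ and } r \leq N.
\end{equation}
We prove the following two statements together, by induction on $r=1,\dots,N$:
\begin{enumerate}
\item[(a$_r$)] $\gamma(F_i\clL_{r-1}) \subset q\inv\K_\infty$ for all $i$ with $\tau(i) \neq i$;
\item[(b$_r$)] $\gamma(\clL_r) \subset q\inv\K_\infty$.
\end{enumerate}
Statement (a$_r$) is trivial for $r \leq 0$. Since $\gamma(\clL_0)=\K_\infty$, the induction hypothesis gives $\gamma(\clL_{r'}) \subset \K_\infty$ for all $r'<r$.

Let us prove (a$_r$). Put $j:=\tau(i) \neq i$. From $e_jk_i\inv = q_i^{a_{i,j}-2}k_i\inv e_j$, we get
$$
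B_i = F_i + q_i^{s_i+1}e_jk_i\inv = F_i + q_i^{s_i+a_{i,j}-1}k_i\inv e_j.
$$
We have $\gamma \circ B_i=0$, $\gamma \circ k_i\inv = q_i^{s'_i-s_i}\gamma$, and $s'_i+a_{i,j}=-s'_j$. Hence
$$
\gamma \circ F_i = -q_j^{-1-s'_j}\,\gamma \circ e_j.
$$
Since $s'_j \geq 0$, Lemma \ref{lem:string} and (a$_{r-2}$) yield
$$
\gamma(F_i\clL_{r-1}) \subset q_j\inv\gamma(e_j\clL_{r-1}) \subset q_j\inv\gamma(\clL_{r-2}) + \gamma(F_j\clL_{r-3}) \subset q\inv\K_\infty.
$$

Let us prove (b$_r$). By (K1), it suffices to consider a member $u_k \in \clL_r$ of an $i$-string with $k \geq 1$. If $\tau(i) \neq i$, then $u_k = [k]_i\inv F_iu_{k-1} \in F_i\clL_{r-1}$, and (a$_r$) applies. If $\tau(i)=i$, then $B_i = F_i+e_i+\kappa_iK_i\inv$, and the equation $\gamma(B_iu_{k-1})=0$ reads
$$
\gamma(u_k) = -\gamma\bigl([k]_i\inv e_iu_{k-1}\bigr) - \gamma\bigl([k]_i\inv\kappa_iK_i\inv u_{k-1}\bigr).
$$
The first argument on the right lies in $q_i\inv\clL_{r-2}$ by \eqref{eq:string}, and the second lies in $q\inv\clL_{r-1}$ by \eqref{eq:kappa}. Hence $\gamma(u_k) \in q\inv\K_\infty$.
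\end{proof}

When all $a_{i,\tau(i)}$ lie in $\{2,0,-1\}$, the following is \cite[Theorem 6.2.8]{W21}.

\begin{theo}\label{thm:module}
For each $\lm \in \Lambda$, the map $\pi^\imath_\lm : \Uidot\one_\zeta \to V(\lm)^\sigma$, $x \mapsto xv_\lm^\sigma$, is a based homomorphism, and
$$
\pi^\imath_\lm(G^\imath_\zeta(b)) = G^\imath(\pi_\lm(b)^\sigma) \quad \text{for all } b \in \clB(\infty).
$$
The maps $G^\imath(\pi_{\lm'}(b)^\sigma) \mapsto G^\imath(\pi_\lm(b)^\sigma)$, $\lm \preceq \lm'$, make $\{V(\lm)^\sigma\}_{\lm \in \Lambda}$ a projective system in the category of based $\Ui$-modules and based homomorphisms. Its limit is $\Uidot\one_\zeta$, with the projections $\pi^\imath_\lm$.
\end{theo}

\begin{proof}
Write $G^\imath_\zeta(b) = x\one_\zeta$ with $x \in \Ui$. Choose $N$ such that $x$ is a linear combination of elements $B_\bfi K_h$ with $\bfi$ of length at most $N$. Let $\mu := \sigma+\nu+\tau(\nu)$ with $\nu \gg 0$, so that $\ol{\mu}=\ol{\sigma}$ and $\ol{\mu+\lm}=\zeta$.

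By Theorem \ref{thm:BW} (2) and (K3), the vectors $xv_{\mu+\lm}$ and $G(b)v_{\mu+\lm}$ lie in $\clL(\mu+\lm)$ and are congruent modulo $q\inv$. By (K2), the same holds for
$$
z := x(v_\mu \otimes v_\lm) \quad \text{and} \quad G(b)(v_\mu \otimes v_\lm)
$$
in $\clL(\mu) \otimes \clL(\lm)$. By \eqref{eq:coproduct} and the choice of $N$, we can write $z = z_0+\dots+z_N$ with $z_r \in \clL(\mu)_r \otimes \clL(\lm)$. The formula for $\Delta(F_i)$ shows that the component of $G(b)(v_\mu \otimes v_\lm)$ in $v_\mu \otimes V(\lm)$ is $v_\mu \otimes G(b)v_\lm$. Hence
$$
z_0 \in v_\mu \otimes \bigl(G(b)v_\lm + q\inv\clL(\lm)\bigr).
$$

The map $\gamma \otimes \id : M(\mu) \otimes V(\lm) \to V(\lm)^\sigma$ is $\Ui$-linear, since $\Delta(\Ui) \subset \Ui \otimes \U$. We may compute $z$ in $M(\mu) \otimes V(\lm)$, because only depths at most $N$ occur in the first factor. By Lemma \ref{lem:key}, we obtain
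$$
xv_\lm^\sigma = (\gamma \otimes \id)(z) \equiv (\gamma \otimes \id)(z_0) \equiv (G(b)v_\lm)^\sigma \pmod{q\inv\clL(\lm)^\sigma}.
$$
Thus the vector $G^\imath_\zeta(b)v_\lm^\sigma - G^\imath(\pi_\lm(b)^\sigma)$ lies in $q\inv\clL(\lm)^\sigma$. It is bar-invariant, and it lies in $V(\lm)^\sigma_\A$ by Proposition \ref{prop:based}. Its coordinates in the $\imath$canonical basis are therefore bar-invariant elements of $q\inv\C[q\inv]$, so they vanish. This proves the formula, and $\pi^\imath_\lm$ is based by (K3).

Lemma \ref{lem:formal} now provides the transition maps, which are based by (K3). Given a compatible family of based homomorphisms $f_\lm$, it also provides the unique factorization $f$. If two basis elements had the same nonzero image under $f$, the same would be true under some $f_\lm$. Hence $f$ is based.
\end{proof}

\begin{rem}
For any quasi-split type, we may choose $s_i=0$ for $\tau(i)=i$ and $s_i \geq 0$ for $\tau(i) \neq i$. Then $\sigma=0$ satisfies \eqref{eq:sigma}, and $V(\lm)^\sigma=V(\lm)$. Theorem \ref{thm:module} thus proves the stability conjecture, as formulated in \cite[Conjecture 3.4.1]{W24}, for all quasi-split types. Those with some $a_{i,\tau(i)} \leq -2$, such as $A_1^{(1)}$ with $\tau \neq \id$, are not covered by \cite{W21,W24}.
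\end{rem}

\section{Proof of Proposition \ref{prop:icrystal}}\label{sec:proof}
In this section, we verify the axioms of Definition \ref{def:icrystal} for $\clB^\xi$. Let $i \in I$ and $j:=\tau(i)$.

If $b \xrightarrow{i} b'$, then $b'$ is $\Ftil_ib$ or $\Etil_jb$. This gives (I1), as $\ol{\alpha_j}=-\ol{\alpha_i}$. Since the coefficients are real and we may exchange $i$ and $j$, it also shows that (I2) need only be checked for $b'=\Ftil_ib$. Axiom (I3) follows from (I2), because $\Btil_jb'$ has norm at most $1$. For $j \neq i$, the definitions give
\begin{equation}\label{eq:D}
\delta_i+\delta_j = a_{i,j}, \qquad D_i = \max(\delta_i,0)-\max(\delta_j,0)-\delta_i.
\end{equation}

\subsection{The case $a_{i,j}=2$}
We have $\beta_i(b)+s_i \equiv \vep_i(b)+\vphi_i(b)+\la h_i,\xi \ra \equiv \la h_i,\xi+\wt(b) \ra \pmod 2$. Let $b'=\Ftil_ib$. Then $\delta_i(b')=1-\delta_i(b)$, so both sides of (I2) equal $\delta_i(b)$. When this number is $1$, we have $\beta_i(b)=\vep_i(b)+1=\beta_i(b')$. Every $i$-arrow joins such a pair, and (I4) follows.

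\subsection{The case $a_{i,j}=0$}
By \eqref{eq:D}, $D_i=0$. The operators $\Etil_i,\Ftil_i$ do not change $\vep_j,\vphi_j$, and likewise with $i$ and $j$ exchanged. So both $\Ftil_i$ and $\Etil_j$ lower $\delta_i$ by $1$. Hence $\Btil_i$ lowers $\max(\delta_i,0)$ by $1$ and fixes $\vep_j$ when $\delta_i>0$, while it fixes $\max(\delta_i,0)$ and lowers $\vep_j$ by $1$ when $\delta_i \leq 0$. This gives (I5). For $b'=\Ftil_ib$ we have $\delta_j(b')=1-\delta_i(b)$, so both sides of (I2) are $1$ if $\delta_i(b)>0$, and $0$ otherwise.

\subsection{The case $a_{i,j}=-1$}
Let $b'=\Ftil_ib$, and put $m := \vphi_j(b')-\vphi_j(b)$, which is $0$ or $1$ by Lemma \ref{lem:A2}. Then
\begin{equation}\label{eq:edge}
\delta_i(b') = \delta_i(b)-1-m, \qquad \delta_j(b') = m-\delta_i(b), \qquad \vep_j(b') = \vep_j(b)+m-1.
\end{equation}
The first line of \eqref{eq:exceptions} applies to $\Btil_ib$ exactly when $\delta_i(b)=m=1$. By Lemma \ref{lem:A2}, the last line applies exactly when $\delta_i(b)=m=0$. If $\delta_j(b')=0$, then one of the last two lines applies to $\Btil_jb'$, since $\Etil_ib'=b$ and $m \in \{0,1\}$. Therefore
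$$
(\Btil_ib,b') = \begin{cases} 1 & \text{if } \delta_i(b)>m, \\ \frac{1}{\sqrt2} & \text{if } \delta_i(b)=m, \\ 0 & \text{if } \delta_i(b)<m, \end{cases}
\qquad
(b,\Btil_jb') = \begin{cases} 1 & \text{if } \delta_j(b')<0, \\ \frac{1}{\sqrt2} & \text{if } \delta_j(b')=0, \\ 0 & \text{if } \delta_j(b')>0. \end{cases}
$$
These agree by \eqref{eq:edge}, which proves (I2).

It remains to prove (I6). By \eqref{eq:D}, $D_i$ is $1$ where $\delta_i<0$, and $0$ elsewhere. Let $b \xrightarrow{i} b'$.

Suppose that $b'=\Ftil_ib$. Then $\delta_i(b) \geq m \geq 0$, so $D_i(b)=0$. If $D_i(b')=1$, then \eqref{eq:edge} forces $\delta_i(b)=m$, and $\beta_i(b') = \vep_j(b') = \vep_j(b)+m-1 = \beta_i(b)-1$.

Suppose that $b'=\Etil_jb$. Then $\delta_i(b) \leq 0$. The operator $\Etil_j$ raises $\vphi_j$, and it does not raise $\vphi_i$ by Lemma \ref{lem:A2}. Hence $\delta_i(b')<0$, so that $D_i(b')=1$ and $\beta_i(b') = \vep_j(b)-1 = \beta_i(b)-1$. If moreover $D_i(b)=1$, then no line of \eqref{eq:exceptions} applies, and $\Btil_ib=b'$. This proves (I6), and with it the proposition. \qed

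\end{document}
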